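\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}

\title{On the leading root of the Rogers--Ramanujan function and the reciprocal Gamma function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sokal conjectured that the leading root of the three-variable Rogers--Ramanujan function, with its sign changed, has positive Taylor coefficients for every $q>-1$. This is known for $q=0$ (the partial theta function) and for $q=1$ (the deformed exponential). We prove it, for all coefficients at once, for every $q$ in an open interval around $1$.

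The main step concerns the function $1/\Gamma$ under the heat flow. We show that its largest zero extends holomorphically to all complex times outside a real half-line, and we give an integral formula for it. This also determines, to second order in $1-q$, the radius of convergence of the leading root.
\end{abstract}

\section{Introduction}

The \emph{three-variable Rogers--Ramanujan function} is the series
$$
R(x,y,q)=\sum_{n\geq 0}\frac{x^n y^{\binom n2}}{[n]_q!},\qquad [n]_q!=\prod_{k=1}^n(1+q+\cdots+q^{k-1}).
$$
It interpolates between the partial theta function ($q=0$) and the deformed exponential ($q=1$). For each $q>-1$ there is exactly one formal power series
$$
\xi(y,q)=\sum_{n\geq 0}\xi_n(q)\,y^n=1+\frac{y}{1+q}+\frac{2y^2}{(1+q)^2}+\cdots
$$
such that $R(-\xi(y,q),y,q)=0$, and $-\xi$ is called the \emph{leading root} of $R$. Although the equation defining $\xi$ has alternating signs, Sokal~\cite[Section 1]{Sokal} conjectured that $\xi_n(q)>0$ for all $n$ and all $q>-1$.

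Sokal checked several hundred coefficients by computer and proved the case $q=0$, for which Prellberg~\cite{Pre12} then found a combinatorial interpretation. The case $q=1$ turned out to be much harder. It was studied by Kuznetsov~\cite{Kuz}, among others, and has very recently been proved by Xie and Zhang~\cite{XZ}. We know of no proof in the literature for any other value of $q$. Our main result is the following.

\medskip
{\bf Theorem~\ref{T:main}.} {\it There is $\delta>0$ such that $\xi_n(q)>0$ for every $n\geq 0$ and every $q\in(1-\delta,1+\delta)$.}
\medskip

We do not prove the conjecture for all $q>-1$, and our $\delta$ is not explicit.

Continuity in $q$ only takes care of finitely many coefficients, and the later ones behave quite differently from those at $q=1$. Indeed, $\xi_n(1)$ tends to $1/e$, whereas for $q=e^{-h}$ slightly smaller than $1$ the coefficients grow exponentially. When $n$ is of order $h^{-2}$ or larger they are governed by another special function, namely
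$$
\Phi(s,\tau)=e^{\tau\partial_s^2/2}\,\frac1{\Gamma(s)}.
$$
For $\tau>0$, let $b(\tau)$ be the largest imaginary part of a zero of $\Phi(\cdot,\tau)$. We will see that $b$ vanishes up to a time $\tau_*\in[3/\pi^2,1/2]$, when the two largest zeros collide, and is positive afterwards. The essential point is that the largest zero meets no singularity at complex times.

\medskip
{\bf Theorem~\ref{T:Phi}.} {\it The zero $a(\tau)$ of $\Phi(\cdot,\tau)$ with $a(0)=0$ extends holomorphically, as a simple zero, to $\mathbb C\setminus[\tau_*,\infty)$. For $\tau\notin[0,\infty)$,}
$$
\frac{a(\tau)}{\tau}=\log(-\tau)-1+\frac1\pi\int_0^\infty\frac{\pi-b(x)/x}{x-\tau}\,dx.
$$

It will follow that $\xi_n(q)\sim \pi^{-1}h^2q^{-n}\int_0^\infty b(x)e^{-tx}dx$ when $h\to0$ and $nh^2\to t>0$, which makes the sign visible. We also find that the radius of convergence of $\xi(\cdot,q)$ is $q\,e^{(\tau_*+o(1))h^2}$.

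The strategy for Theorem~\ref{T:Phi} is to reduce everything to real times. There, a delay equation shows that the highest zero is unique, so that it moves continuously. Potential theory then excludes complex singularities. The first step borrows the idea of counting sign changes from the theory of delay equations (see~\cite{GL,MPS}). The second is related to the way in which Xie and Zhang~\cite[Section 2]{XZ} pass from the unit circle to the disc, using subharmonic functions built from the zeros. The motion of zeros under the heat flow is classical~\cite{CSV}. Outside the range governed by $\Phi$ we use an Airy approximation, as was done for other $q$-series in~\cite{Pre95} and for the deformed exponential in~\cite{DPRRW}.

Throughout, $C$ and $c$ denote positive constants which may change from line to line.

\section{The Rogers--Ramanujan function near $q=1$}

This section fixes the notation and shows how $\Phi$ arises. We will use the following case of the results of Xie and Zhang.

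\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{XZ}}]\label{T:XZ}
One has $\xi_n(1)>0$ for all $n$. The function $\xi(\cdot,1)$ is holomorphic for $|y|<1$ and continuous on $\{|y|\leq1,\ y\neq1\}$. On this set $-\xi(y,1)$ is a simple zero of $R(\cdot,y,1)$, and it is the only zero of least modulus.
\end{theorem}

Since $R(x,y,1/q)=R(x,qy,q)$, we have $\xi_n(1/q)=q^n\xi_n(q)$. So we assume that $0<q<1$, and we write
$$
q=e^{-h},\qquad y=qe^{-\eta},\qquad \epsilon=\eta+h,\qquad \ell=-\log(1-q).
$$
With the usual notation $(X;q)_n=\prod_{k=0}^{n-1}(1-Xq^k)$, define for $\Re\epsilon>0$
\begin{equation}\label{E:G}
G(z,\eta)=\sum_{n\geq0}\frac{(-1)^nq^{\binom n2}}{(q;q)_n}\,e^{nz-\eta n^2/2}=R\Big(-\frac{e^{z-\eta/2}}{1-q},\,y,\,q\Big).
\end{equation}
Then $G_\eta=-\frac12G_{zz}$. Summing the residues at $u=0,-1,-2,\ldots$, we get
\begin{equation}\label{E:Mellin}
G(z,\eta)=\frac{h\,(q;q)_\infty}{2\pi i}\int\frac{e^{-(z+h)u-\eta u^2/2}}{(q^u;q)_\infty}\,du.
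\end{equation}
The contour has horizontal ends and goes counterclockwise around $(-\infty,0]$, inside the strip $|\Im u|<2\pi/h$. For $\eta\notin(-\infty,0]$ we also set
\begin{equation}\label{E:star}
u_*=\frac1h\log\frac\epsilon\eta,\quad z_*=\log\frac h\epsilon-\eta u_*,\quad\mbox{so that}\quad \frac{dz_*}{d\eta}=-u_*,\quad \frac{d^2z_*}{d\eta^2}=\frac1{\epsilon\eta}.
\end{equation}

\begin{lemma}\label{L:lower}
If $\eta>0$, the zeros of $G(\cdot,\eta)$ are real modulo $2\pi i$, and the real ones are at least $z_*+\eta/2$.
\end{lemma}

\begin{proof}
Write $G=f(X)$, where $X=e^{z-\eta/2}$. The function $f$ is obtained from $(X;q)_\infty$ by applying Laguerre's multiplier sequence $e^{-\eta\binom n2}$, so its zeros are positive~\cite{PS}. Let $X_1$ be the smallest one. As $f$ has order zero, $u(X)=-Xf'(X)/f(X)$ increases on $[0,X_1)$. Hence, if $0<X\leq X_1$ and $u=u(qX)$, we have $f(X)\leq e^{-hu}f(qX)$ and $f(yX)\leq e^{\eta u}f(qX)$. The identity $f(qX)-f(X)=Xf(yX)$ gives
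$$
1-e^{-hu}\leq 1-\frac{f(X)}{f(qX)}\leq Xe^{\eta u}.
$$
Suppose that $X_1<e^{z_*}=(1-e^{-hu_*})e^{-\eta u_*}$. Then $u$ never takes the value $u_*$, so $u<u_*$ throughout. At $X=X_1$ we obtain $1<e^{z_*+\eta u_*}=h/\epsilon$, which is false.
\end{proof}

\begin{definition}
Let $\mathcal H$ be the polygonal path with vertices $+\infty-i\pi$, $-i\pi$, $i\pi$, $+\infty+i\pi$. For $s,\tau\in\mathbb C$, let
$$
\Phi(s,\tau)=\frac1{2\pi i}\int_{\mathcal H}\exp\big(e^w+(1-s)w+\tau w^2/2\big)\,dw.
$$
Let $\Phi_h(s,\tau)$ be the same integral with $\exp(e^w)$ replaced by $1/((1-q)e^w;q)_\infty$.
\end{definition}

The function $\Phi$ is entire, is real for real arguments, and has order at most $1$ in $s$. It satisfies $\Phi_\tau=\frac12\Phi_{ss}$, and $\Phi(s,0)=1/\Gamma(s)$ by Hankel's formula.

\begin{proposition}\label{P:limit}
If $\eta=-h^2\tau$ and $z=h(\tau\ell-s)$, then $G(z,\eta)$ is a nonzero multiple of $\Phi_h(s,\tau)$. As $h\to0$, we have $\Phi_h\to\Phi$ uniformly on compact subsets of $\mathbb C^2$.
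\end{proposition}

\begin{proof}
For the first claim, substitute $u=(\ell-w)/h$ in~\eqref{E:Mellin}. For the second, notice that the integrands converge locally uniformly. At $w=v\pm i\pi$ we have
$$
((1-q)e^w;q)_\infty=\sum_{k\geq0}\frac{q^{\binom k2}e^{kv}}{[k]_q!}\geq\frac{q^{\binom n2}e^{nv}}{n!}
$$
for every $n$. Given $M>0$, the choice $n=\lceil 2Mv\rceil$ bounds this below by $ce^{Mv^2}$ for all small $h$. So dominated convergence applies.
\end{proof}

With this substitution, \eqref{E:star} gives
\begin{equation}\label{E:tip}
\tau\ell-z_*/h\longrightarrow\tau(\log(-\tau)-1)\qquad(h\to0).
\end{equation}
Lemma~\ref{L:lower} and Hurwitz's theorem then yield:

\begin{corollary}\label{C:negative}
If $\tau<0$, all zeros of $\Phi(\cdot,\tau)$ are real and at most $\tau(\log(-\tau)-1)$.
\end{corollary}

\section{The reciprocal Gamma function under the heat flow}

When $\tau$ is fixed we omit it, and we denote by $s_k$ the zeros of $\Phi$, repeated according to multiplicity. Integration by parts gives the delay equation
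\begin{equation}\label{E:delay}
\Phi(s)=s\,\Phi(s+1)+\tau\,\Phi'(s+1).
\end{equation}
Together with Hadamard's factorization, it shows that $U(s)=\Phi(s)/\Phi(s+1)$ satisfies
\begin{equation}\label{E:U}
U(s)=s+\tau\frac{\Phi'(s+1)}{\Phi(s+1)},\qquad U'(s)=1-\tau\sum_k\frac1{(s+1-s_k)^2}.
\end{equation}

\subsection{Rough location of the zeros}

Let $\psi=\Gamma'/\Gamma$, and let $d(\rho)$ be the distance from $\rho$ to $(-\infty,0]$. The sum $S(\rho)=\sum_{k\geq0}|\rho+k|^{-2}$ is at most $C(d^{-1}+d^{-2})$. We have $|\psi'|\leq S$ and $|\Im\psi|\leq dS$, and $\psi(\rho)=O(\log(2+|\rho|))$ when $d$ is bounded below.

\begin{lemma}\label{L:disc}
There is an absolute constant $C_0$ with the following property. If $d(\rho)>C_0(|\tau|+|\tau|^{1/2})$, then $|\tau|S(\rho)\leq1/4$ and $\Phi$ has no zeros in the disc $|s-\rho-\tau\psi(\rho)|\leq d(\rho)/4$.
\end{lemma}

\begin{proof}
Consider
$$
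Q(\zeta)=\frac{\Gamma(\rho)e^{\psi(\rho)\zeta}}{\Gamma(\rho+\zeta)}=\prod_{k\geq0}\Big(1+\frac\zeta{\rho+k}\Big)e^{-\zeta/(\rho+k)}.
$$
The product shows that $|Q(\zeta)-1|\leq e^{CS|\zeta|^2}-1$. If $\mathcal N$ is a standard Gaussian variable, Hankel's formula gives
$$
\mathbb E\,Q(\sqrt\tau\,\mathcal N)=\Gamma(\rho)\,e^{\tau\psi(\rho)^2/2}\,\Phi(\rho+\tau\psi(\rho)).
$$
The left hand side is nonzero when $|\tau|S(\rho)$ is small. If $C_0$ is large, this applies at every point of the disc with centre $\rho$ and radius $d(\rho)/2$, and $|\tau\psi'|\leq1/4$ there. The image of that disc under $\mathrm{id}+\tau\psi$ contains the disc in the statement.
\end{proof}

\begin{corollary}\label{C:rough}
Let $s$ be a zero of $\Phi(\cdot,\tau)$.
\begin{enumerate}
\item[(a)] If $|\tau|\leq M$, then $d(s)\leq C_M\log(2+|s|)$.
\item[(b)] If $\Im\tau>0$, then $\Im(s/\tau)\geq-C_0(1+|\tau|^{-1/2})$.
\item[(c)] If $\tau\geq1$ and $|\Im s|\leq\pi\tau$, then $\Re s\leq\tau\log\tau+C\tau$.
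\end{enumerate}
\end{corollary}

\begin{proof}
For (a), take $\rho=s$. For (c), let $\rho$ run through the real numbers greater than a large multiple of $\tau$. If (b) fails, the lemma applies to $\rho=s-\tau t$ for every real $t$, because $(-\infty,0]$ lies in the half-plane $\Im(\cdot/\tau)\geq0$. By the intermediate value theorem we can choose $t=\Re\psi(\rho)$. Then $|s-\rho-\tau\psi(\rho)|=|\tau\Im\psi(\rho)|\leq d(\rho)/4$, a contradiction.
\end{proof}

\begin{lemma}\label{L:far}
Uniformly for bounded $\tau$, the zeros of large modulus are simple, and there is one of them for each large integer $k$, satisfying
$$
s-\tau\log(1-s)=-k+o(1).
$$
If $\tau$ is real, these zeros are real and their gaps tend to $1$.
\end{lemma}

\begin{proof}
By Corollary~\ref{C:rough}(a) we may assume that $X=\Re(1-s)\to+\infty$ and $\Im s=O(\log X)$. The vertical part of $\mathcal H$ contributes $O(X^C)$. On the rays $w=v\pm i\pi$, the weight $\exp(Xv-e^v)$ is concentrated at $v=\log X$, with width $X^{-1/2}$, while the remaining factor has logarithmic derivative $O(v+\log X)$. Putting $L=\log(1-s)$ and $\Omega=1-s+\tau L$, Laplace's method gives
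$$
\Phi(s)=\frac{\Gamma(1-s)\,e^{\tau(L^2-\pi^2)/2}}{2\pi i}\Big(e^{i\pi\Omega}(1+o(1))-e^{-i\pi\Omega}(1+o(1))\Big).
$$
Now apply Rouch\'e's theorem and, for real $\tau$, complex conjugation.
\end{proof}

\subsection{The first collision}

For real $\tau$, put $b(\tau)=\max_k\Im s_k$. By Lemma~\ref{L:far} this is a continuous function, and it vanishes near $\tau=0$ because the zeros of $1/\Gamma$ are simple. Let $\tau_*=\inf\{\tau;\ b(\tau)>0\}$, which is therefore positive.

\begin{proposition}\label{P:collision}
We have $3/\pi^2\leq\tau_*\leq1/2$. The largest zero is simple for $\tau<\tau_*$. At $\tau_*$ it is double, and all the other zeros are simple.
\end{proposition}

\begin{proof}
For $\tau\leq\tau_*$ the zeros are real, say $s_0\geq s_1\geq\cdots$. If $\tau\leq0$, then $U'(s_0)>0$ by~\eqref{E:U}, so $s_0$ is simple.

Let $0<\tau\leq\tau_*$, and let $m(x)$ be the number of zeros in $(x,x+1)$. Away from a discrete set, $U(x)$ has sign $(-1)^{m(x)}$, and the jump of $m$ at a point is the order of the pole of $U$ there. By~\eqref{E:U}, the poles of $U$ are the points $s_k-1$, and they are simple with positive residue. So $m$ can only increase by one unit at a time, from an odd value to an even one. As $m\leq2$ near $-\infty$, we have $m\leq2$ everywhere. Moreover, once $m$ vanishes it stays zero.

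It follows that a multiple zero $s$ is double. Also $s+1$ is not a zero, since it would be triple by~\eqref{E:delay}. Hence $m$ drops from $2$ to $0$ at $s$, and $s=s_0$. Since $\Phi_\tau=\frac12\Phi_{ss}$, a double zero splits into two nonreal zeros as $\tau$ increases, so it cannot occur before $\tau_*$.

As $U$ is positive on $(s_0,\infty)$, we have $U'(s_0)\geq0$, and~\eqref{E:U} gives $\tau\leq1$. So $\tau_*$ is finite. By Lemma~\ref{L:far} there must be a multiple zero at $\tau_*$, and then $1/\tau_*=\sum_k(s_0+1-s_k)^{-2}$. Finally, $s_1=s_0$ and $s_{k+2}\leq s_k-1$, so this sum lies between $2$ and $\pi^2/3$.
\end{proof}

\subsection{The highest zero}

Fix $\tau>0$, write $b=b(\tau)$, and assume for the moment that
\begin{equation}\label{E:hyp}
0<b<\pi\tau\tanh(\pi b).
\end{equation}
On the half-plane $\Im s>b$ we consider the positive harmonic functions
$$
\nu(s)=-\Im\frac{\Phi'(s)}{\Phi(s)}=\sum_k\frac{\Im(s-s_k)}{|s-s_k|^2},\qquad \vartheta(s)=\int_0^1\nu(s+t)\,dt.
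$$
The function $\vartheta$ is a branch of $\arg U$. It is the sum of the angles under which $[s,s+1]$ is seen from the zeros, and it is bounded by Lemma~\ref{L:far}. On a line $s=x+i\beta$, put $g(x)=\nu(s+1)-\beta/\tau$. Then, by~\eqref{E:U},
\begin{equation}\label{E:phase}
g=-\frac{|U|}\tau\sin\vartheta,\qquad \vartheta(x)=\frac\beta\tau+\int_{x-1}^xg,\qquad \vartheta'(x)=g(x)-g(x-1).
\end{equation}
As $x\to+\infty$, we have $\vartheta\to0$. As $x\to-\infty$ the nearby zeros approach a translate of $\mathbb Z$, for which the sum defining $\nu$ has mean $\pi$ and minimum $\pi\tanh(\pi\beta)$. Hence
\begin{equation}\label{E:left}
\vartheta(x)\to\pi,\qquad \liminf g(x)\geq\pi\tanh(\pi\beta)-\beta/\tau\qquad(x\to-\infty).
\end{equation}

\begin{lemma}\label{L:crossing}
If $b<\beta<\pi\tau\tanh(\pi\beta)$, there is $x_\beta$ such that $\pi<\vartheta(x)<2\pi$ for $x<x_\beta$, and $0<\vartheta(x)<\pi$ for $x>x_\beta$.
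\end{lemma}

\begin{proof}
By~\eqref{E:phase} and~\eqref{E:left}, near $-\infty$ we have $g>0$ and $\pi<\vartheta<2\pi$. Let $x_\beta$ be the first zero of $g$. There $\vartheta'=-g(x_\beta-1)<0$, so $\vartheta(x_\beta)=\pi$ and $\vartheta$ enters $(0,\pi)$. Suppose that it first returns to $\pi$ at $x$. Then $-g(x-1)=\vartheta'(x)\geq0$, so $x-1\geq x_\beta$. But then $g\leq0$ on $[x-1,x]$ and $\vartheta(x)\leq\beta/\tau<\pi$, a contradiction.
\end{proof}

We call a zero \emph{highest} if its imaginary part is $b$. On the line $\Im s=b$, define $\nu_0,\vartheta_0,g_0$ as above, leaving the highest zeros out of the sum. These are smooth functions of $x$ which satisfy~\eqref{E:left} and the last two identities in~\eqref{E:phase}, and $\nu_0>0$. Except at finitely many points, $g\to g_0$ as $\beta\downarrow b$, and the boundary value of $\vartheta$ is
\begin{equation}\label{E:boundary}
\vartheta_0(x)+\pi\cdot\#\{\mbox{highest zeros with real part in }(x,x+1)\}.
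\end{equation}

\begin{lemma}\label{L:highest}
Assume~\eqref{E:hyp}. Then there is only one highest zero $x_0+ib$, and it is simple. The boundary values of $\vartheta$ lie in $[\pi,2\pi]$ for $x<x_0-1$, in $[\pi+b/\tau,2\pi]$ for $x_0-1<x<x_0$, and in $[0,\pi]$ for $x>x_0$. Moreover, $g_0\geq0$ for $x<x_0$, $-\pi<g_0\leq0$ for $x>x_0$, and
$$
\int_{x_0-1}^{x_0}g_0<\pi-b/\tau.
$$
\end{lemma}

\begin{proof}
Lemma~\ref{L:crossing} applies to all $\beta>b$ close to $b$, so~\eqref{E:boundary} is at most $2\pi$. Hence the highest zeros are simple and at mutual distance at least $1$. Distance exactly $1$ is impossible, since~\eqref{E:delay} would produce a double zero.

Let $s=x_0+ib$ be the leftmost highest zero. On $(x_0-1,x_0)$ the value~\eqref{E:boundary} exceeds $\pi$, so $\liminf x_\beta\geq x_0$. Thus $g_0\geq0$ for $x\leq x_0$, and $\pi\leq\vartheta_0\leq2\pi$ for $x\leq x_0-1$. If $g_0(x)=0$ at some $x<x_0-1$, then $\sin\vartheta_0(x)=0$. So $\vartheta_0$ has a local extremum at $x$, and $g_0(x-1)=0$. Iterating this contradicts~\eqref{E:left}. In particular, $g_0(x_0-2)>0$.

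Evaluating~\eqref{E:delay} and its derivative at $s-1$, we get
$$
\frac{\Phi'(s-1)}{\Phi(s-1)}=\frac{s-1}\tau+\frac{\Phi''(s)}{\Phi'(s)}.
$$
The last term has imaginary part $-2\nu_0(s)$, so $g_0(x_0-2)=2g_0(x_0-1)$. Also $g_0(x_0)=0$, because $U(s)=0$. Therefore $\vartheta_0'(x_0)=-g_0(x_0-1)<0$. Since $\vartheta_0\leq\pi$ on $(x_0-1,x_0)$, this forces $\vartheta_0(x_0)<\pi$.

So~\eqref{E:boundary} is less than $\pi$ immediately to the right of $x_0$, and $x_\beta\to x_0$. Another highest zero would make~\eqref{E:boundary} exceed $\pi$ further to the right, contradicting Lemma~\ref{L:crossing}. The remaining claims follow from $\vartheta_0(x)=b/\tau+\int_{x-1}^xg_0$ and $\nu_0>0$.
\end{proof}

\begin{proposition}\label{P:all}
Condition~\eqref{E:hyp} holds for every $\tau>\tau_*$.
\end{proposition}

\begin{proof}
Put $v=\pi\tau-b$. We first show that~\eqref{E:hyp} is incompatible with
\begin{equation}\label{E:thin}
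v\leq1/10\quad\mbox{and}\quad b/\tau\geq3.
\end{equation}
Assume both, and consider a point $x_0-t+i\pi\tau$ with $1/2\leq t\leq3/2$. Let $\alpha_1$ and $\alpha_2$ be the angles under which it sees the half-lines $x>x_0-1$ and $x>x_0$ of the line $\Im s=b$. Then $\alpha_2\leq v/t$. If $t\leq1$ we have $\alpha_1\geq\pi/2$, and otherwise $\alpha_1\geq\arctan(3v/t)$. In both cases $\alpha_1\geq\frac52\alpha_2$. By Lemma~\ref{L:highest} and Poisson's formula,
$$
\pi(\vartheta-\pi)\geq3(\alpha_1-\alpha_2)-\pi\alpha_2>0
$$
at our point, while $\vartheta<2\pi$ in the whole half-plane. So, on the line $\beta=\pi\tau$, we have $\vartheta>\pi$ and $g>0$ on an interval of length $1$. On this line $\vartheta(x)-\pi=\int_{x-1}^xg$, hence $\vartheta$ can never come back to $\pi$. This contradicts $\vartheta(+\infty)=0$.

Now, just after $\tau_*$ the number $b$ is positive and small, and~\eqref{E:hyp} holds because $\pi^2\tau_*>1$. As long as it holds, the highest zero $s$ moves with velocity $-\Phi''(s)/2\Phi'(s)$, so $b'=\nu_0(s)>0$. At a first time of failure we would therefore have $\pi b\coth(\pi b)=\pi^2\tau\geq3$. This implies $\pi b>2.9$, and then
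$$
b/\tau=\pi\tanh(\pi b)>3.1,\qquad v=\frac{2b}{e^{2\pi b}-1}<0.01.
$$
Slightly earlier, both~\eqref{E:hyp} and~\eqref{E:thin} would hold, which is impossible.
\end{proof}

We need one more estimate, on the real part of the highest zero.

\begin{lemma}\label{L:right}
If $\tau\to+\infty$ along a sequence on which $b/\tau\to\pi$, then
$$
\limsup\,(x_0/\tau-\log\tau)\leq-1.
$$
\end{lemma}

\begin{proof}
Otherwise, by Corollary~\ref{C:rough}(c), we may assume that $e^{x_0/\tau}/\tau\to K\in(1/e,\infty)$. For $t\geq-1$ and $s=x_0+ib+t$, let $f_\tau(t)$ be the constant multiple of $e^{s^2/2\tau}\Phi(s+1)$ with $f_\tau(0)=1$. By~\eqref{E:delay},
$$
f_\tau'(t)=\frac{e^{(s-1/2)/\tau}}\tau f_\tau(t-1),\qquad \frac{f_\tau'}{f_\tau}=\frac{U(s)}\tau,\qquad(\arg f_\tau)'=-g_0(x_0+t).
$$
By Lemma~\ref{L:highest}, on $(-1,0]$ the modulus of $f_\tau$ is increasing for large $\tau$, and its argument tends uniformly to $0$. A subsequence then converges pointwise on $[-1,0]$ to a nonnegative function. It converges locally uniformly on $[0,\infty)$ to a real solution of $f'(t)=-Kf(t-1)$ with $f(0)=1$.

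When $K>1/e$, every solution of this equation has arbitrarily large zeros~\cite[Chapter 2]{GL}. Let $t_1$ be the first positive zero of $f$. The equation shows that $f(t_2)<0$ for some $t_2\in(t_1,t_1+1)$, and we can choose $t_0\in(0,t_1)$ with $t_2-t_0<1$. The argument of $f_\tau$ must change by at least $\pi-o(1)$ between $t_0$ and $t_2$. This is impossible, as $|(\arg f_\tau)'|<\pi$ for $t>0$.
\end{proof}

\subsection{Complex times}

For real $\tau$, let $a(\tau)$ be the largest zero if $\tau\leq\tau_*$, and the conjugate of the highest zero if $\tau>\tau_*$. By the previous results, $a$ is continuous on $\mathbb R$. It is analytic except for a square root singularity at $\tau_*$.

\begin{theorem}\label{T:Phi}
The function $a$ extends holomorphically from $(-\infty,\tau_*)$ to $\mathbb C\setminus[\tau_*,\infty)$, as a simple zero of $\Phi(\cdot,\tau)$. Its boundary values from above are those just defined. For $\tau\notin[0,\infty)$,
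$$
\frac{a(\tau)}{\tau}=\log(-\tau)-1+\frac1\pi\int_0^\infty\frac{\pi-b(x)/x}{x-\tau}\,dx.
$$
\end{theorem}

\begin{proof}
We work in the upper half-plane, where $-\pi\leq\arg(-\tau)\leq0$. On the real axis put
$$
Z(\tau)=a(\tau)/\tau-\log(-\tau)+1,\qquad D=\Im Z.
$$
Then $D(x)=0$ for $x<0$, and $D(x)=\pi-b(x)/x\in(0,\pi]$ for $x>0$. For $\Im\tau>0$, let
$$
W(\tau)=\min_k\Im(s_k/\tau)-\arg(-\tau).
$$
By Lemma~\ref{L:far}, the large zeros satisfy $\Im(s/\tau)=k\Im\tau/|\tau|^2+o(1)$, uniformly when $|\tau|$ stays in a compact subset of $(0,\infty)$. So the minimum locally involves finitely many zeros, and $W$ is continuous and superharmonic. The same formula shows that $\liminf W\geq D(x)$ at every real $x\neq0$. Also $W\geq-C_0(1+|\tau|^{-1/2})$, by Corollary~\ref{C:rough}(b). By the Phragm\'en--Lindel\"of principle, $W$ dominates the Poisson integral of $D$. That is,
$$
W\geq\Im H_1,\qquad H_1(\tau)=\frac1\pi\int_0^\infty D(x)\Big(\frac1{x-\tau}-\frac1{x+1}\Big)dx.
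$$

The function $Z-H_1$ is real on $\mathbb R$. It is continuous there, since $D$ is H\"older continuous at $\tau_*$ and the logarithmic singularities at $0$ cancel. Near any real point other than $0$ and $\tau_*$ it extends holomorphically. On the upper side of such a point we have $\Im Z\geq W\geq\Im H_1$, because $a(\tau)$ is one of the zeros. By the Cauchy--Riemann equations, $Z-H_1$ is therefore nondecreasing on $\mathbb R$.

By Corollary~\ref{C:negative}, $Z\geq0$ on the negative axis. Hence $H_1(\tau)$ is bounded below as $\tau\to-\infty$, which means that $\int_0^\infty D(x)(x+1)^{-1}dx<\infty$. We can thus replace $H_1$ by
$$
H(\tau)=\frac1\pi\int_0^\infty\frac{D(x)}{x-\tau}\,dx.
$$
Since $H(-\infty)=0$, the function $Z-H$ is nondecreasing and nonnegative on $\mathbb R$.

Let $T\to+\infty$. Notice that $\int_0^{4T}D=o(T)$. For $\tau\in[T,2T]$, the part of $H(\tau)$ coming from $x\notin[T/2,4T]$ tends uniformly to $0$. The remaining part has squared $L^2$ norm $o(T)$, as the Hilbert transform is bounded on $L^2$. So $H(\tau)\to0$ along some sequence $\tau\to+\infty$. On this sequence $b/\tau\to\pi$, and Lemma~\ref{L:right} gives $\limsup\Re Z\leq0$. We conclude that $Z=H$ on the whole real axis.

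This gives the formula and the continuation, which is a zero of $\Phi$ by the identity theorem. Consequently $W\leq\Im H$, so $W=\Im H$ is harmonic. Suppose that $a(\tau_0)$ has multiplicity $m\geq2$, where $\Im\tau_0>0$. By the heat equation, the nearby zeros are $a(\tau_0)+(\lambda_j+o(1))\sqrt{\tau_0-\tau}$, where the $\lambda_j$ are the roots of the Hermite polynomial $e^{-\partial_x^2/2}x^m$. Then $W(\tau)\leq W(\tau_0)-c|\tau-\tau_0|^{1/2}$ in some direction, a contradiction. The lower half-plane is obtained by conjugation.
\end{proof}

Differentiating the formula for $a(\tau)$ three times, we obtain
\begin{equation}\label{E:third}
-a'''(\tau)=\frac6\pi\int_{\tau_*}^\infty\frac{b(x)}{(x-\tau)^4}\,dx.
\end{equation}

\section{Analytic continuation of the leading root}

We return to $G$. Let $\tau_1=\tau_*+1$. We will continue $\xi$ to the disc $\Re\eta\geq-\tau_1h^2$, with a slit removed. Theorem~\ref{T:XZ} deals with $|\eta|$ bounded below, and Theorem~\ref{T:Phi} deals with $\eta=O(h^2)$. In between lies the region
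$$
\mathcal D_T=\{\eta;\ \Re\eta\geq-\tau_1h^2,\ Th^2\leq|\eta|\leq1/T\},
$$
where $T$ is large and $h$ is small. Put $\sigma=\epsilon^{1/3}(\eta/2)^{1/3}$ and $\lambda=\eta/\epsilon^2$. On $\mathcal D_T$ we have $|\epsilon|\asymp|\eta|+h$ and $|\lambda|\geq T/4$.

\subsection{A contour of descent}

For $\chi\in[0,\pi/2]$, write $p=\sin\chi$ and $r=\cos\chi$. Define $\phi$ by $\phi(0)=0$ and
$$
\phi'(\omega)=\frac{\log A}r+i\omega,\qquad A=1+ir\,\frac{e^{-p\omega}-1}p,
$$
taking limits when $pr=0$. Then $\phi(\omega)=e^{i\chi}\omega^3/6+O(\omega^4)$. The singular points are $(\log r-i\chi+2\pi ik)/p$. The one with $k=0$ has $\Re\omega\leq0$ and $-\pi/2\leq\Im\omega\leq-1$, and the others have $|\Im\omega|\geq3\pi/2$. For small $\alpha>0$, let $\mathcal C_\alpha$ be the polygonal path with vertices
$$
-\infty-4i,\quad\alpha-4i,\quad0,\quad-1+i\alpha,\quad-\infty+i\alpha.
$$

\begin{lemma}\label{L:contour}
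For each $\chi_0\in[0,\pi/2]$ there are $\alpha,c>0$ such that, for all $\chi$ near $\chi_0$, we have $\Re\phi\leq-c|\omega|^3$ on the bounded sides of $\mathcal C_\alpha$, and $\Re\phi\leq-c(|\omega|+p|\omega|^2)$ on its two rays.
\end{lemma}

\begin{proof}
For the bounded sides it suffices, by continuity, to take $\chi=\chi_0$. On $[-1,0)$ we have $|A|>1$ if $r>0$. At $\omega=-it$, with $0<t\leq4$, we have $\Im\phi'<0$ if $p>0$, since $\Im A=-r(1-\cos pt)/p$. In these cases $\Re\phi\leq-c|\omega|^3$ on the corresponding segment, and this survives a small tilt.

Two cases remain. If $r=0$, then $\phi'=i(e^{-\omega}-1+\omega)$, and
$$
\Re\phi(-t+i\alpha t)=-\alpha t(e^t-1-t)+O(\alpha^2t^3)\qquad(0\leq t\leq1).
$$
If $p=0$, then $\phi'=\log(1-i\omega)+i\omega$, and the limit from the right of $\Re\phi$ at $-it$ is $-\pi\max(t-1,0)$. This settles $1.1\leq t\leq4$. For $t\leq1.1$, we use that $\Re\phi'(x-it)=\frac12\log((1-t)^2+x^2)+t\leq-ct^2$ when $0\leq x\leq\alpha t$.

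On the rays $\omega=-t+i\beta$, where $\beta\in\{-4,\alpha\}$, it is now enough to show that $\Re\phi'=r^{-1}\log|A|-\beta\geq c(1+pt)$. We have
$$
A=1+\frac rp\,e^{pt}\sin p\beta+i\,\frac rp\,(e^{pt}\cos p\beta-1),\qquad|A|=\frac{|1-re^{pt}e^{-i(\chi+p\beta)}|}p.
$$
Suppose that $\chi_0<\pi/2$, so that $r$ is bounded below. As $|A|\geq re^{pt}-1$, we only need $\Re\phi'\geq c$. For $\beta=-4$ we have $\chi\leq4p-\chi\leq4$, so $|A|\geq1$. For $\beta=\alpha$ we have $\Re A\geq1$ and $\Im A\geq r/2$, which suffices if $\alpha$ is small.

If $\chi_0=\pi/2$, then $p$ is close to $1$ and $\sin p\beta>0$ on both rays. By concavity of the logarithm, $\Re\phi'\geq\log(1+e^{pt}\sin p\beta)-\beta$. This gives the claim, because $e^{pt}\sin p\alpha\geq2\alpha$ for $t\geq1$.
\end{proof}

\subsection{The Airy approximation}

Let $P(u)=e^{-z_*u-\eta u^2/2}/(q^u;q)_\infty$. For $\eta\in\mathcal D_T$ we have $|q^{u_*}|=|\eta/\epsilon|<1$, so $P(u_*)$ is finite and nonzero. Using~\eqref{E:Mellin}, we define
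$$
\mathcal A(\zeta,\eta)=\frac{\sigma e^{\sigma\zeta u_*}\,G(z_*-h+\sigma\zeta,\eta)}{h\,(q;q)_\infty P(u_*)}=\frac\sigma{2\pi i}\int\frac{P(u)}{P(u_*)}\,e^{-\sigma\zeta(u-u_*)}du.
$$

\begin{proposition}\label{P:Airy}
There are $T$ and $C$ such that, for all small $h$,
$$
|\mathcal A(\zeta,\eta)-\Ai(-\zeta)|\leq C|\lambda|^{-1/3}\qquad(|\zeta|\leq3,\ \eta\in\mathcal D_T).
$$
\end{proposition}

\begin{proof}
The function $\lambda^{1/3}(\mathcal A-\Ai(-\zeta))$ is holomorphic in $\eta$, so it is enough to bound it on the boundary of $\mathcal D_T$.

Consider first the straight part. By conjugation we may take $\eta=-\tau_1h^2-i\theta$ with $\theta>0$. Write $\theta+ih=\kappa e^{i\chi}$ and $\Lambda=\theta/\kappa^2\asymp|\lambda|$. Let $u_0$ and $\sigma_0$ be the values of $u_*$ and $\sigma$ at $\eta=-i\theta$. We integrate along $u=u_0+\omega/\kappa$, with $\omega\in\mathcal C_\alpha$. This is an admissible contour, as $u=0$ corresponds to the singular point of $\phi$ with $k=0$. By compactness, finitely many values of $\alpha$ cover all $\chi$.

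The half-lines $hu+[0,\infty)$ stay at distance at least $cp$ from $2\pi i\mathbb Z$. Comparing a sum with an integral, we get
$$
\frac d{du}\log\frac1{(q^u;q)_\infty}=-\sum_{k\geq0}\frac h{e^{h(u+k)}-1}=\log(1-q^u)+O(\kappa),
$$
because the error is at most $h\int_0^\infty|2\sinh\frac{hu+x}2|^{-2}dx\leq Ch/p=C\kappa$. At $\eta=-i\theta$, the expression $\log(1-q^u)-\eta u-z_*$ equals $r\phi'(\omega)$. By~\eqref{E:star}, passing to the actual value of $\eta$ adds $\tau_1h^2(u-u_0)+O(\kappa)$ to it. Therefore, on $\mathcal C_\alpha$ and near $\omega=0$,
$$
\log\frac{P(u)}{P(u_0)}=\Lambda\phi(\omega)+O(|\omega|+p^2|\omega|^2).
$$
Moreover, $u_*$ corresponds to $\omega=O(1/\Lambda)$, and $\sigma/\sigma_0=1+O(1/\Lambda)$.

Put $w=\sigma_0\omega/\kappa$, so that $|w|\asymp\Lambda^{1/3}|\omega|$ and $\Lambda e^{i\chi}\omega^3/6=-w^3/3$. If $T$ is large, Lemma~\ref{L:contour} shows that the rays contribute $O(e^{-c\Lambda})$. On the bounded sides the integrand is at most $Ce^{-c|w|^3}$, and its logarithm is $-w^3/3-\zeta w+O(\Lambda^{-1/3}(1+|w|^4))$. These sides lie in the sectors $|\arg w\pm2\pi/3|<\pi/6$, so Airy's integral gives $\mathcal A=\Ai(-\zeta)+O(\Lambda^{-1/3})$.

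We now fix $T$. On the two arcs $|\lambda|$ is bounded, so we only need to bound $\mathcal A$ as $h\to0$. On $|\eta|=Th^2$, substitute as in Proposition~\ref{P:limit}. Then $\mathcal A$ is $(\sigma/h)\Phi_h(s,\tau)$ divided by the value of the integrand of $\Phi_h$ at $\ell-hu_*$. This point tends to $\log(-\tau)$, and $\sigma/h$ and $s$ are bounded, the latter by~\eqref{E:tip}. So $\mathcal A$ is bounded.

On $|\eta|=1/T$, both $u_*$ and $z_*+\ell$ are bounded, hence so is the value of $G$, by~\eqref{E:G}. In terms of $\Gamma_q(u)=(1-q)^{1-u}(q;q)_\infty/(q^u;q)_\infty$, we have
$$
\frac1{h\,(q;q)_\infty P(u_*)}=\frac{1-q}h\cdot\frac{e^{(z_*+\ell)u_*+\eta u_*^2/2}}{\Gamma_q(u_*)}.
$$
This is also bounded, since $1/\Gamma_q\to1/\Gamma$ locally uniformly (see~\cite[Section 1.10]{GR}).
\end{proof}

After enlarging $T$, Rouch\'e's theorem shows that $\mathcal A(\cdot,\eta)$ has exactly one zero in $|\zeta|\leq3$, close to the zero $\zeta_1=2.338\ldots$ of $\Ai(-\zeta)$. Let $z(\eta)$ be the corresponding zero of $G$. By Lemma~\ref{L:lower}, it is the smallest real zero when $\eta>0$. Put
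$$
\widehat\xi(\eta)=\frac{e^{z(\eta)-\eta/2}}{1-q},\qquad\xi_*(\eta)=\frac{e^{z_*}}h=\frac1\epsilon\Big(\frac\eta\epsilon\Big)^{\eta/h}.
$$

\begin{corollary}\label{C:derivatives}
On $\mathcal D_T$ we have $\widehat\xi''=\xi_*''+O(|\sigma|^{-4})$ and $\widehat\xi'''=O(|\epsilon|^{-1}|\sigma|^{-5})$.
\end{corollary}

\begin{proof}
Write $G(z(\eta)+v,\eta)=v\exp\sum_{k\geq0}\mu_kv^k$. Comparing coefficients in $G_\eta=-\frac12G_{zz}$, we find
$$
z'=\mu_1,\qquad z''=-6\mu_3,\qquad z'''=90\mu_5+36\mu_2\mu_3.
$$
By Airy's equation, the coefficient of $v^3$ in $\log(\Ai(-\zeta_1-v)/v)$ is $-1/12$. Also $|\lambda|^{-1/3}\asymp|\epsilon/\sigma|$. So Proposition~\ref{P:Airy} and Cauchy's estimates give
$$
z=z_*+O(|\sigma|),\quad z'=-u_*+O(|\sigma|^{-1}),\quad z''=\frac1{\epsilon\eta}+O(|\epsilon||\sigma|^{-4}),\quad z'''=O(|\sigma|^{-5}).
$$
From $u_*=h^{-1}\int_0^h(\eta+x)^{-1}dx$ we get $|\eta u_*|\leq C$ and $|u_*|\leq C|\sigma|^{-3/2}$. Hence $|\xi_*|\asymp1/|\epsilon|$, while $\widehat\xi=\xi_*(1+O(|\sigma|))$ and $|\sigma|^{3/2}\leq C|\epsilon|$. The first claim follows by comparing $\widehat\xi''=\widehat\xi\,((z'-\frac12)^2+z'')$ with $\xi_*''=\xi_*(u_*^2+1/\epsilon\eta)$. The second follows by differentiating the former identity once more.
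\end{proof}

\subsection{The slit disc}

\begin{proposition}\label{P:slit}
For small $h$ there is a real number $\tau_h$, tending to $\tau_*$, such that $\xi(\cdot,q)$ extends to the disc $|y|\leq qe^{\tau_1h^2}$ slit along $y\geq qe^{\tau_hh^2}$, with a square root branch point at the tip of the slit. In particular, its radius of convergence is $qe^{\tau_hh^2}$. It equals $\widehat\xi$ on $\mathcal D_T$, and its first three derivatives are bounded independently of $h$ for $|\eta|\geq1/T$, $|\Im\eta|\leq\pi$.

The function $\Xi_h(\tau)=\xi(qe^{h^2\tau},q)$ has the following properties for $\Re\tau\leq\tau_1$.
\begin{enumerate}
\item[(a)] Up to a real affine function of $\tau$, it converges to $-a(\tau)$ on bounded sets, including both sides of the slit. Away from $\tau_*$, the derivatives converge too.
\item[(b)] $\Im\Xi_h(x+i0)\geq0$ for $\tau_h\leq x\leq\tau_1$.
\item[(c)] $|\Xi_h'''(\tau)|\leq C|\tau|^{-5/3}$ if $\Re\tau\in\{-1,\tau_1\}$ and $|\Im\tau|\leq\pi/h^2$.
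\end{enumerate}
\end{proposition}

\begin{proof}
Take $|\Im\eta|\leq\pi$. We construct a zero of $x\mapsto R(-x,y,q)$ in each of three regions.

The first is $|\eta|\geq1/(2T)$, including $y=0$. As $q\to1$, the function $R$ and each of its derivatives in $x,y$ converge uniformly for bounded $x$ and $|y|\leq1$. By Theorem~\ref{T:XZ}, there is a unique zero close to $\xi(y,1)$. It is simple, it has bounded derivatives by implicit differentiation, and it equals $\xi(y,q)$ near $y=0$.

The second region is $\mathcal D_T$, where we take $\widehat\xi$.

The third is $|\tau|\leq2T$, where $\eta=-h^2\tau$. By Theorem~\ref{T:Phi}, Lemma~\ref{L:highest} and Proposition~\ref{P:all}, the zero $a(\tau)$ is simple except at $\tau_*$, even on the sides of the slit. Away from $\tau_*$, Proposition~\ref{P:limit} then provides a simple zero $a_h(\tau)\to a(\tau)$ of $\Phi_h$. Near $\tau_*$, the two zeros of $\Phi_h$ close to $a(\tau_*)$ have the form $B_h\pm\sqrt{\Delta_h}$, with $B_h,\Delta_h$ holomorphic, real on the real axis and uniformly convergent. By the heat equation, the limit of $\Delta_h$ is $\tau_*-\tau+O((\tau-\tau_*)^2)$. Hence $\Delta_h$ has a single zero $\tau_h$ near $\tau_*$, which is simple and real, and we take $a_h=B_h+\sqrt{\Delta_h}$. Notice that $\Im a_h(x+i0)<0$ for $\tau_h<x\leq\tau_1$. The corresponding zero of $R(-x,y,q)$ is
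\begin{equation}\label{E:Xi}
\frac{\exp\big(h(\tau\ell-a_h(\tau))+h^2\tau/2\big)}{1-q}=\frac{1+h\ell\tau}{1-q}-a_h(\tau)+O(h\ell^2).
\end{equation}

For $\eta>0$, each of these three zeros is the smallest positive one. In the third region this is because Lemma~\ref{L:lower} and~\eqref{E:tip} bound the real zeros of $\Phi_h$ from above, independently of $h$. The overlaps of consecutive regions are connected and contain intervals of positive $\eta$, so the three functions glue together.

Properties (a) and (b) follow from~\eqref{E:Xi}. As for (c), it follows from (a) in the third region. In the second, Corollary~\ref{C:derivatives} gives $|\Xi_h'''|\leq Ch^6|\epsilon|^{-8/3}|\eta|^{-5/3}\leq C|\tau|^{-5/3}$. In the first, $|\Xi_h'''|\leq Ch^6$, which is smaller.
\end{proof}

\section{Positivity of the coefficients}

The coefficients can now be read off from Cauchy's formula. The answer depends on the size of $nh^2$.

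\begin{theorem}\label{T:asymptotics}
Let $n\to\infty$ and $h\downarrow0$ along a sequence, and let $q=e^{-h}$.
\begin{enumerate}
\item[(a)] If $nh^2\to0$, then $\displaystyle q^n\xi_n(q)\sim\frac1\pi\int_0^1\frac{\sin\pi x}{x^x(1-x)^{1-x}}\,e^{-nhx}\,dx$.
\item[(b)] If $nh^2\to t_0\in(0,\infty)$, then $\displaystyle q^n\xi_n(q)\sim\frac{h^2}\pi\int_{\tau_*}^\infty b(x)\,e^{-t_0x}\,dx$.
\item[(c)] If $nh^2\to\infty$, then $\xi_n(q)>0$ eventually.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The function $\xi_*$ is holomorphic and bounded outside $[-h,0]$, and vanishes at infinity. Computing its jump across this segment, we get
$$
\xi_*(\eta)=\frac1\pi\int_0^1\frac{\sin\pi x}{x^x(1-x)^{1-x}}\,\frac{dx}{\eta+hx}.
$$
Let $I$ be the right hand side in (a). Then $I\geq c(1+nh)^{-2}$, and
$$
n^2I=\frac1{2\pi i}\int_{1/n-i\infty}^{1/n+i\infty}\xi_*''\,e^{n\eta}d\eta,\qquad n^2q^n\xi_n(q)=\frac1{2\pi i}\int_{1/n-i\pi}^{1/n+i\pi}\frac{d^2\xi}{d\eta^2}\,e^{n\eta}d\eta.
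$$
The parts with $|\eta|\geq1/T$ are $O(1)$, and the rest of the line eventually lies in $\mathcal D_T$. By Corollary~\ref{C:derivatives}, the two integrals differ by at most
$$
C+C\int_{\Re\eta=1/n}|\epsilon\eta|^{-4/3}|d\eta|\leq Cn^{1/3}(h+1/n)^{-4/3}.
$$
As $n^2I\geq c(h+1/n)^{-2}$, the relative error is $O(n^{1/3}(h+1/n)^{2/3})$, which tends to $0$.

(b) Put $t=nh^2$. Integrating along $\Re\tau=-1$, $|\Im\tau|\leq\pi/h^2$, we have
\begin{equation}\label{E:Cauchy}
\frac{q^n\xi_n(q)}{h^2}=\frac1{2\pi i}\int\Xi_h(\tau)e^{-t\tau}d\tau=\frac1{2\pi i\,t^3}\int\Xi_h'''(\tau)e^{-t\tau}d\tau.
\end{equation}
By Proposition~\ref{P:slit} and dominated convergence, in the limit we may replace $\Xi_h'''$ by $-a'''$ and integrate along the whole line. The result then follows from~\eqref{E:third}, since $\frac1{2\pi i}\int6(x-\tau)^{-4}e^{-t\tau}d\tau=t^3e^{-tx}$.

(c) Move the first integral in~\eqref{E:Cauchy} to the line $\Re\tau=\tau_1$. The slit contributes
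$$
\frac1\pi\int_{\tau_h}^{\tau_1}\Im\Xi_h(x+i0)\,e^{-tx}dx\geq c\,e^{-(\tau_*+1/2)t},
$$
because the integrand is nonnegative and $\Im\Xi_h(x+i0)\to b(x)>0$ uniformly on $[\tau_*+1/4,\tau_*+1/2]$. On the two halves of the line we integrate by parts three times. The terms at the outer ends cancel by periodicity. Those at $\tau_1\pm i0$ involve only the imaginary parts of $\Xi_h,\Xi_h',\Xi_h''$, which are bounded by Proposition~\ref{P:slit}(a). By part (c) of that proposition, the line contributes $O(e^{-(\tau_*+1)t})$ in total. The slit therefore dominates as $t\to\infty$.
\end{proof}

The result announced in the introduction is now immediate.

\begin{theorem}\label{T:main}
There is $\delta>0$ such that $\xi_n(q)>0$ for every $n\geq0$ and every $q\in(1-\delta,1+\delta)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{T:XZ} and the symmetry $\xi_n(1/q)=q^n\xi_n(q)$, it is enough to consider $q<1$. If the statement fails, there are $q_j\uparrow1$ and $n_j$ with $\xi_{n_j}(q_j)\leq0$. Each $\xi_n$ is continuous at $q=1$ and positive there, so $n_j\to\infty$. Along a subsequence, $n_j(\log q_j)^2$ converges in $[0,\infty]$. Each of the three possible cases contradicts Theorem~\ref{T:asymptotics}.
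\end{proof}

The conjecture for all $q>-1$ is beyond the methods of this paper. Our proof suggests the following intermediate step, which would give $\xi_n(q)>0$ for all large $n$, for each fixed $q>0$.

\medskip
{\bf Question:} {\it For every $0<q<1$, is the only singularity of $\xi(\cdot,q)$ on its circle of convergence a square root branch point on the positive axis?}

\end{document}
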